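\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of Borda's estimates for sums of reciprocals of fractional parts}}

\vspace{8mm}

{\footnotesize \textbf{Keywords:} Diophantine sum, continued fraction, Ostrowski expansion, metric number theory}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 11J54, 11J71, 11J83}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}

\begin{abstract}
Borda evaluated the sums $\sum_{n=1}^N \| n \alpha \|^{-1}$, with the largest terms removed, and $\sum_{n=1}^N n^{-1} \| n \alpha \|^{-1}$ in terms of the continued fraction of an arbitrary irrational $\alpha$. We derive both results from one formula, which is proved by repeatedly dividing $N$ by convergent denominators with remainder. The argument uses only the basic identities of continued fractions, and needs no discrepancy estimate and no case distinction. It also gives smaller error terms, so badly approximable numbers no longer require a separate proof.
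\end{abstract}

\section{Introduction}

Let $\alpha$ be irrational, and write $\| x \|$ for the distance from $x$ to $\mathbb{Z}$ and $\{ x \}$ for the fractional part of $x$. This note concerns the sums
\begin{equation}\label{sums}
\sum_{n=1}^N \frac{1}{\| n \alpha \|} \qquad \textrm{and} \qquad \sum_{n=1}^N \frac{1}{n \| n \alpha \|} .
\end{equation}
Their study goes back to the work of Hardy and Littlewood on lattice points in triangles. Their order of magnitude was determined by Kruse \cite{KR} and by Beresnevich, Haynes and Velani \cite{BHV}, whose memoir also describes the history and the applications. Erd\H{o}s \cite{ER} found the leading terms for almost every $\alpha$, and Borda \cite{BO} obtained formulas valid for every irrational. For badly approximable $\alpha$, meaning that $\inf_{n \ge 1} n \| n \alpha \|>0$, Borda's result reads as follows.\footnote{Inside error terms, $\log x$ stands for $\max \{ 1, \log x \}$, as in \cite{BO}. Our Theorems 1--4 are numbered like their counterparts in the arXiv version of that paper.}

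\begin{thm}[Borda]\label{bad} If $\alpha$ is badly approximable, then for all $N \ge 1$,
\[ \sum_{n=1}^N \frac{1}{\| n \alpha \|} = 2N \log N +O_{\alpha}(N), \qquad \sum_{n=1}^N \frac{1}{n \| n \alpha \|} = (\log N)^2 +O_{\alpha}(\log N) . \]
\end{thm}

He also determined the size of the error in the theorem of Erd\H{o}s.

\begin{thm}[Borda]\label{metric} Fix $c>0$ and a nondecreasing function $\varphi : (0,\infty) \to (0,\infty)$, and define $X_N$ and $Y_N$ by
\[ \sum_{\substack{n=1 \\ \| n \alpha \| \ge c/N}}^N \frac{1}{\| n \alpha \|} = 2N \log N + X_N, \qquad \sum_{n=1}^N \frac{1}{n \| n \alpha \|} = (\log N)^2 + Y_N . \]
If $\sum_{k \ge 1} 1/\varphi (k)$ converges, then for a.e.\ $\alpha$,
\[ X_N = O \big( N \varphi (\log N)^{1/2} \big), \qquad Y_N = O \big( \varphi (\log N) + \log N \log \log N \big) , \]
where the constants may depend on $c$, $\varphi$ and $\alpha$. If the series diverges, then for a.e.\ $\alpha$ each of the inequalities $X_N \ge N \varphi (\log N)^{1/2}$ and $Y_N \ge \varphi (\log N)$ holds on a set of integers $N$ of upper asymptotic density $1$.
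\end{thm}

The main results of \cite{BO} are two estimates for a general irrational $\alpha$. Our purpose is to give a simpler proof of them. They appear below, with smaller error terms, as Theorems \ref{first} and \ref{second}.

The only earlier proof we know of is the original one. It writes the first sum as an integral of a counting function, and splits the integral into three ranges. The middle range rests on a discrepancy bound. The range near zero needs the best approximation property and three cases according to the size of $N$. The second sum is then treated with Legendre's theorem and a summation by parts in which the cutoff moves with $n$. Theorem \ref{bad} requires in addition an explicit formula for the local discrepancy, or a lattice point count.

We use none of these tools, apart from an ordinary summation by parts. Let $q$ be the largest convergent denominator not exceeding $N$. Lemma \ref{formula} says that the first sum in \eqref{sums}, with no cutoff, equals $2N \log N$ plus a harmonic sum coming from the multiples of $q$, up to a small error. Truncating this harmonic sum gives Theorem \ref{first}, and summation by parts gives Theorem \ref{second}.

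The ingredients are classical. Comparing $n \alpha$ with $np/q$ on blocks of length $q$ is the standard way to bound such sums \cite{LA}, and the multiples of $q$ were set apart already by Behnke and Kruse, see \cite[Section 1.1]{BHV}. The two residue classes in Lemma \ref{cells} are isolated in \cite{BO} and in \cite[Theorem 1.2]{BHV}; the latter also contains a square root bound for their truncated contribution. The recursion on $N$ is that of Ostrowski \cite{OS}, and has been applied to sums with a $1/x$ singularity by Chaika and Wright \cite{CW}, Verschueren \cite{VE}, and Auer and Schindler \cite{AS}. What we add is the observation that this recursion alone is accurate enough for both of Borda's estimates, provided that the harmonic sum is kept exactly and the cutoff is imposed last.

Section \ref{mainsection} contains the proof of Theorems \ref{first} and \ref{second}, followed by the deduction of Theorems \ref{bad} and \ref{metric}. Section \ref{relatedsection} records the analogues for fractional parts.

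\section{Main estimates}\label{mainsection}

Let $\alpha=[a_0;a_1,a_2,\ldots]$ be irrational with convergents $p_k/q_k$, and put
\[ \delta_k=|q_k \alpha -p_k|, \qquad L_k=\log (a_k+2), \qquad s_K=\sum_{k=1}^K a_k, \qquad A_K=\max_{1 \le k \le K} a_k . \]
We need the following standard facts \cite[Chapter I]{KH}: $q_0=1$, and for all $k \ge 0$ we have $q_{k+2} \ge 2q_k$ and
\begin{gather}
q_k \alpha -p_k=(-1)^k \delta_k, \qquad p_{k+1}q_k-p_kq_{k+1}=(-1)^k, \label{signs} \\
a_{k+1}q_k \le q_{k+1} < 1/\delta_k < (a_{k+1}+2)q_k . \label{sizes}
\end{gather}
Note that \eqref{sizes} implies $\log (q_{k+1}/q_k) \le L_{k+1}$ and
\begin{equation}\label{harmonic}
\sum_{1 \le j<q_{k+1}/q_k} \frac{1}{j \delta_k} \ll q_{k+1} L_{k+1} .
\end{equation}
Given $N \ge 1$, the index $K \ge 0$ is always defined by $q_K \le N<q_{K+1}$, and we abbreviate $q=q_K$ and $\delta=\delta_K$. Implied constants are absolute unless stated otherwise.

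\subsection{General irrationals}

One of the numbers $\{ n \alpha \}$, $\{ -n \alpha \}$ equals $\| n \alpha \|$, and the other has reciprocal less than $2$. At the cost of an error $O(N)$, we may therefore sum the reciprocals of the $2N$ \emph{points} $\{ \pm n \alpha \}$, $1 \le n \le N$, instead of those of the numbers $\| n \alpha \|$. This is true with or without a cutoff. For $0 \le \ell <q$, call the interval $[\ell /q, (\ell+1)/q)$ \emph{cell} $\ell$.

\begin{lem}\label{cells} For either sign, any $q$ consecutive integers $n \in [1,N]$ place exactly one point $\{ \pm n \alpha \}$ in each cell. Cell $0$ contains the points $j \delta$, $1 \le j \le N/q$, which come from $n=jq$. The reciprocals of all its other points add up to $O(N L_{K+1})$.
\end{lem}

\begin{proof} Let $\beta=(-1)^K \alpha$ and $p=(-1)^K p_K$. By \eqref{signs} and \eqref{sizes}, for $1 \le n \le N$,
\[ n \beta = \frac{np+n \delta}{q}, \qquad 0<n \delta <\frac{n}{q_{K+1}}<1, \qquad p q_{K+1} \equiv -1 \pmod{q} . \]
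Thus $\{ n \beta \}$ lies in cell $np \bmod q$, and $\{ -n \beta \}$ lies in cell $(-np-1) \bmod q$. The first claim follows because $p$ and $q$ are coprime.

The point $\{ n \beta \}$ lies in cell $0$ exactly when $n=jq$ for some integer $j$, and then it equals $j \delta$. The point $\{ -n \beta \}$ lies in cell $0$ exactly when $n=q_{K+1}-jq$ for some integer $j$. In that case $1 \le j<a_{K+1}+2$, and
\[ \frac{1}{\{ -n \beta \}} = \frac{q}{1-n \delta} \le \frac{q}{1-n/q_{K+1}} = \frac{q_{K+1}}{j} = q+\frac{n}{j} \le q+\frac{N}{j} . \]
There are at most $2N/q$ such $n$, so their total is $O(N L_{K+1})$.
\end{proof}

\begin{lem}\label{formula} For all $N \ge 1$,
\[ \sum_{n=1}^N \frac{1}{\| n \alpha \|} = 2N \log N + \sum_{1 \le j \le N/q} \frac{1}{j \delta} + O(E_N), \qquad \textrm{where } E_N = N L_{K+1} + \sum_{k=1}^K q_k L_k . \]
\end{lem}

\begin{proof} Let $\Delta (N)=\sum_{n=1}^N \| n \alpha \|^{-1}-2N \log N$ and $\Delta (0)=0$. Write $N=bq+r$ with $0 \le r<q$. The range $r<n \le N$ consists of $b$ blocks of length $q$, and contains $q,2q,\ldots,bq$. A point in cell $\ell \ge 1$ has reciprocal between $q/(\ell+1)$ and $q/\ell$, so one point from each of these cells gives a total of $q \log q+O(q)$. By Lemma \ref{cells},
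\[ \sum_{r<n \le N} \frac{1}{\| n \alpha \|} = 2bq \log q + \sum_{j=1}^b \frac{1}{j \delta} + O(N L_{K+1}) . \]
On the other hand, reading the terms with a factor $r$ as zero if $r=0$,
\[ N \log N - r \log r - bq \log q = bq \log \frac{N}{q} + r \log \frac{N}{r} = O(N L_{K+1}) . \]
Hence
\begin{equation}\label{recursion}
\Delta (N) = \Delta (r) + \sum_{j=1}^b \frac{1}{j \delta} + O(N L_{K+1}) .
\end{equation}
In particular, \eqref{harmonic} gives $\Delta (N)=\Delta (r)+O(q_{K+1}L_{K+1})$ for every $N \ge 1$. Apply this cruder relation to $r$, then to the remainder of $r$, and so on until $0$ is reached. The index decreases at every step, so $\Delta (r) \ll \sum_{k=1}^K q_k L_k$. Inserting this in \eqref{recursion} proves the lemma.
\end{proof}

Since $q_1+\cdots+q_K \le 4q_K$, we have
\begin{equation}\label{Ebound}
E_N \ll N \log A_{K+1} .
\end{equation}
The next theorem contains \cite[Theorem 3]{BO}, which has $s_{K+1}$ in place of $A_{K+1} \le s_{K+1}$.

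\begin{thm}\label{first} Fix $c>0$, and let $K \ge 0$ and $q_K \le N<q_{K+1}$. Then
\[ \sum_{\substack{n=1 \\ \| n \alpha \| \ge c/N}}^N \frac{1}{\| n \alpha \|} = 2N \log N + O_c \left( (a_{K+1}^{1/2} + \log A_{K+1}) N \right) . \]
When $N \ge 4(c a_{K+1})^{1/2} q_K$, the same sum is at least
\[ 2N \log N + q_{K+1} - O_c (N \log A_{K+1}) . \]
\end{thm}

\begin{proof} We remove the points below $c/N$ from Lemma \ref{formula}. At most $cq/N$ cells $\ell \ge 1$ meet $[0,c/N)$. Each holds at most $4N/q$ points, all with reciprocal at most $q \le N$, so together they account for at most $4cN$. Cell $0$ is described by Lemma \ref{cells}. In view of \eqref{Ebound}, the sum in the theorem is therefore $2N \log N+M+O_c(N \log A_{K+1})$, where
\[ M=\frac{1}{\delta} \sum_{u \le j \le v} \frac{1}{j}, \qquad u=\frac{c}{N \delta}, \qquad v=\frac{N}{q} . \]
As $1/j \le (uj)^{-1/2}$ for $j \ge u$, we obtain from \eqref{sizes}
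\[ 0 \le M \le \frac{2}{\delta} \left( \frac{v}{u} \right)^{1/2} = \frac{2N}{(cq \delta)^{1/2}} \ll_c a_{K+1}^{1/2} N . \]
If $N \ge 4(c a_{K+1})^{1/2} q$, then $v/u \ge 16 a_{K+1} q \delta > 16/3>e$, and so
\[ M \ge \frac{1}{\delta} \log \frac{v}{u+1} \ge \frac{1}{\delta} \left( \log \frac{v}{u} - \frac{1}{u} \right) \ge q_{K+1} - \frac{N}{c} . \qedhere \]
\end{proof}

The following theorem contains \cite[Theorem 4]{BO}, whose error term is
\[ O \left( \sum_{k=1}^{K+1} a_k^{1/2} \log a_k + (\log s_{K+1}) \log N \right) . \]

\begin{thm}\label{second} Let $K \ge 0$ and $q_K \le N<q_{K+1}$. Then
\[ \sum_{n=1}^N \frac{1}{n \| n \alpha \|} = (\log N)^2 + \frac{\pi^2}{6} s_K + a_{K+1} \sum_{1 \le j \le N/q_K} \frac{1}{j^2} + O \left( \sum_{k=1}^{K+1} (\log a_k)^2 \right) . \]
\end{thm}

\begin{proof} For $q_k \le n<q_{k+1}$, put $w_n=1/(j \delta_k)$ if $n=jq_k$, and $w_n=0$ if $q_k \nmid n$. Lemma \ref{formula} and \eqref{harmonic} show that for every $n \ge 1$,
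\[ U_n := \sum_{m=1}^n \left( \frac{1}{\| m \alpha \|} - w_m \right) = 2n \log n + O(E_n) . \]
Summing by parts,
\begin{equation}\label{parts}
\begin{split} \sum_{n=1}^N \frac{1}{n \| n \alpha \|} - \sum_{n=1}^N \frac{w_n}{n} &= \sum_{n=1}^N \frac{U_n}{n(n+1)} + \frac{U_N}{N+1} \\ &= (\log N)^2 + O \left( \log N + \frac{E_N}{N} + \sum_{n=1}^N \frac{E_n}{n^2} \right) . \end{split}
\end{equation}
Both $\log N$ and $E_N/N$ are at most $\sum_{k=1}^{K+1} L_k$. Collecting the coefficient of each $L_k$ in the last sum gives
\[ \sum_{n=1}^N \frac{E_n}{n^2} \le \sum_{k=1}^{K+1} L_k \Bigg( \sum_{q_{k-1} \le n<q_k} \frac{1}{n} + \sum_{n \ge q_k} \frac{q_k}{n^2} \Bigg) \ll \sum_{k=1}^{K+1} L_k^2 , \]
so the error in \eqref{parts} has the required size. It remains to evaluate, much as in \cite{BO},
\[ \sum_{n=1}^N \frac{w_n}{n} = \sum_{k=0}^{K-1} \frac{1}{q_k \delta_k} \sum_{1 \le j<q_{k+1}/q_k} \frac{1}{j^2} + \frac{1}{q_K \delta_K} \sum_{1 \le j \le N/q_K} \frac{1}{j^2} . \]
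By \eqref{sizes}, we have $1/(q_k \delta_k)=a_{k+1}+O(1)$, and the inner sum for $k<K$ is $\pi^2/6+O(1/a_{k+1})$. This gives the two remaining main terms with an error $O(K+1)$.
\end{proof}

The exponent $2$ in the error term cannot be lowered. Indeed, let $a_0=0$, $a_1 \ge 2$ and $N=\lfloor a_1/2 \rfloor$. Then $K=0$ and $\| n \alpha \|=n \alpha$ for $n \le N$, so the error equals $-(\log N)^2+O(1)$.

\subsection{Corollaries}

\begin{proof}[Proof of Theorem \ref{bad}] Take $c=\inf_{n \ge 1} n \| n \alpha \|$. The cutoff in Theorem \ref{first} then removes nothing, and $a_k \le 1/c$ for all $k \ge 1$ by \eqref{sizes}. As $K+1 \ll \log N$, the two claims are special cases of Theorems \ref{first} and \ref{second}.
\end{proof}

For Theorem \ref{metric} we follow the deduction in \cite{BO}, which uses three classical results. Each holds for a.e.\ $\alpha$.
\begin{itemize}
\item Khinchin--L\'evy \cite{IK}: $k^{-1} \log q_k \to \pi^2/(12 \log 2)=1.18\ldots$. In particular, $K+1 \le \log N \le 2K$ for large $N$.
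\item Borel--Bernstein \cite{IK}: for a given positive function $\psi$, the inequality $a_k \ge \psi (k)$ has finitely or infinitely many solutions according as $\sum 1/\psi (k)$ converges or diverges. In particular, $A_K \ll K^2$.
\item Diamond--Vaaler \cite{DV}: $s_K \le A_K+O(K \log K)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{metric}] Constants may now depend on $c$, $\varphi$ and $\alpha$, and we may take $N$ large. If $\sum 1/\varphi (k)$ converges, then $A_{K+1} \ll \varphi (K+1) \le \varphi (\log N)$ for a.e.\ $\alpha$. Theorems \ref{first} and \ref{second} give $X_N \ll A_{K+1}^{1/2} N$ and $Y_N \ll s_{K+1} \ll A_{K+1}+K \log K$, and the stated bounds follow.

Now let $\sum 1/\varphi (k)$ diverge, and put $\psi (k)=\varphi (2k)+k$. By Cauchy's condensation test the numbers $t_i=2^i/\varphi (2^{i+1})$ have a divergent sum. Hence so do the numbers $t_i/(1+t_i)=2^i/\psi (2^i)$, and $\sum 1/\psi (k)$ diverges. Apply the Borel--Bernstein theorem to every positive integer multiple of $\psi$. For a.e.\ $\alpha$ this yields a sequence of indices $K$ along which $a=a_{K+1}$ satisfies $a/\psi (K) \to \infty$. Along this sequence, uniformly in $q_K \le N<q_{K+1}$,
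\[ K=o(a), \qquad \varphi (\log N)=o(a), \qquad \log A_{K+1} \ll \log K=o(a^{1/2}) . \]

Fix $m>4c^{1/2}$. For large $K$ in the sequence, the range $4(ca)^{1/2} q_K \le N \le m a^{1/2} q_K$ lies in $[q_K,q_{K+1})$, and on it $q_{K+1} \ge a^{1/2}N/m$. There Theorem \ref{first} gives
\[ X_N \ge (1/m-o(1)) a^{1/2} N \ge N \varphi (\log N)^{1/2} . \]
This inequality thus holds with upper density at least $1-4c^{1/2}/m$, and $m$ is arbitrary.

In Theorem \ref{second}, the two main terms after $(\log N)^2$ add up to at least $s_{K+1}$. Since $(\log x)^2=o(x)$, the error is at most $s_{K+1}/2+O(K)$ in absolute value. For large $K$ in the sequence we therefore have $Y_N \ge a/2-O(K) \ge \varphi (\log N)$ on all of $[q_K,q_{K+1})$. As $q_K/q_{K+1} \le 1/a \to 0$, the upper density is again $1$.
\end{proof}

\section{Related Diophantine sums}\label{relatedsection}

The same argument gives the estimates for fractional parts in \cite[Theorem 5]{BO}. The proof of Lemma \ref{cells} treats the two signs separately, and shows that the points $j \delta$ have the form $\{ n \alpha \}$ precisely when $K$ is even. Let $\varepsilon_K=1$ for even $K$ and $\varepsilon_K=0$ for odd $K$. Keeping only the points $\{ n \alpha \}$ in the proof of Lemma \ref{formula}, we get
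\[ \sum_{n=1}^N \frac{1}{\{ n \alpha \}} = N \log N + \varepsilon_K \sum_{1 \le j \le N/q} \frac{1}{j \delta} + O(E_N) . \]
With the cutoff $\{ n \alpha \} \ge c/N$, this sum becomes $N \log N+\varepsilon_K M+O_c(N \log A_{K+1})$, where $M$ is the quantity bounded above and below in the proof of Theorem \ref{first}. Finally, replace $w_n$ by $\varepsilon_k w_n$ for $q_k \le n<q_{k+1}$ in the proof of Theorem \ref{second}, and estimate the error in \eqref{parts} by \eqref{Ebound}. The result is
\[ \begin{split} \sum_{n=1}^N \frac{1}{n \{ n \alpha \}} = {}& \frac{1}{2} (\log N)^2 + \frac{\pi^2}{6} \sum_{\substack{k=1 \\ k \textrm{ odd}}}^K a_k + \varepsilon_K a_{K+1} \sum_{1 \le j \le N/q_K} \frac{1}{j^2} \\ &+ O \left( (\log A_{K+1}) \log N \right) . \end{split} \]
The supplementary results of \cite{BO} on shifted and higher dimensional sums are not treated here.

\end{document}
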